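# The sharp divisor bound for progressions and the Littlewood–Offord problem on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a planar progression with $N$ points and dimension $(\log N)^{o(1)}$, we prove that no circle contains more than $\exp((\log 2+o(1))\log N/\log\log N)$ of its points. The constant $\log 2$ is attained by the square grid. Consequently Erdős's grid is optimal for the unit distance problem, including this constant, among all sets with few sums. We also determine, up to a polynomial factor, the largest possible atom of a random signed sum of $n$ distinct unit vectors in the plane: it is $(\log n\,\log\log n)^{-\log_2 n}\,n^{O(1)}$. Sets that come close to this value have bounded rank after a small fraction of the vectors is removed. Both results rest on a construction of large proper progressions from $p$-adic absolute values.

## 1. Introduction

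For a positive integer $k$, let $d(k)$ be the number of its divisors. Wigert [16] found the maximal order of $\log d(k)$, and Ramanujan [12] refined it to
$$
(\log 2)\frac{\log k}{\log\log k}+O\Big(\frac{\log k}{(\log\log k)^2}\Big). \tag{1.1}
$$
Geometrically, $d(k)$ counts lattice points on a hyperbola, and the same estimate governs lattice points on circles. Erdős [4] used this to show that a suitably scaled grid of $n$ points has $n^{1+c/\log\log n}$ unit distances. He conjectured that no planar set does better, apart from the value of $c$.

The conjecture was disproved in 2026 [10], using lattices whose rank is of order $\log n$. This raises the question of how far the divisor bound survives when $\mathbb Z^2$ is replaced by an additive structure of higher rank. The role of the *multiplicative* rank of the unit directions is discussed in [15]. For additive structures, the basic result is due to Chang.

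**Theorem 1.1** (Chang [1]). *Let $P\subset\mathbb C$ be a generalized arithmetic progression with $r$ generators and side lengths at most $M$. Then a non-zero complex number can be written as a product of two elements of $P$ in at most $\exp(C_r\log M/\log\log M)$ ways.*

A bound of the same form for the points of $P$ on a circle follows by writing $|z|^2=z\bar z$. The proof of Theorem 1.1 moves $P$ into a number field and applies the divisor bound to an ideal of norm $M^{O_r(1)}$. The resulting constant depends on $r$ and is not related to the constant in (1.1).

We show that the correct constant is $\log 2$, and that it remains correct when the dimension grows. We work with the following class of sets.

**Definition 1.2.** A *convex progression of dimension $r\ge1$* in an abelian group $G$ is a set $P=a_0+\varphi(\Omega\cap\mathbb Z^r)$. Here $a_0\in G$, the map $\varphi:\mathbb Z^r\to G$ is a homomorphism, and $\Omega\subset\mathbb R^r$ is a convex body symmetric about the origin. Taking $\Omega$ to be a box gives a generalized arithmetic progression.

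Logarithms are natural unless a base is shown. The letter $C$ and the constants implied by $O(\cdot)$ are absolute, and may change from line to line. Our first main result is the following.

**Theorem 1.3.**

(i) *Let $P$ be a convex progression of dimension $r$ with at most $N$ elements, and assume that $Y:=(\log N)/r^2\ge 2$. Suppose either that $P\subset\mathbb R^2$ and $\Gamma$ is a circle, or that $P\subset\mathbb C^2$ and $\Gamma=\{(u,v):uv=w\}$ with $w\neq0$. Then*
$$
|P\cap\Gamma|\le\exp\Big((\log 2)\frac{\log N}{\log Y}+C\frac{\log N}{(\log Y)^2}\Big).
$$

(ii) *For every large $N$, some square grid with at most $N$ points meets a circle in at least $\exp\big((\log 2)\log N/(\log\log N+C)\big)$ points.*

For bounded $r$ the two parts agree to the precision of (1.1). For $r=(\log N)^{o(1)}$ they have the same leading constant. In the latter range, part (i) applied to $P\times P$ replaces the bound of Theorem 1.1 by $\exp((2\log2+o(1))\log N/\log\log N)$. We also obtain a sharp form of Erdős's bound for sets with few sums.

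**Corollary 1.4.** *Let $X\subset\mathbb R^2$ have $n$ points, and suppose that $|X+X|\le Kn$ with $\log(2K)\le(\log n)^{o(1)}$. Then $X$ has at most*
$$
n^{1+(\log 2+o(1))/\log\log n}
$$
*unit distances. Suitably scaled square grids attain this bound.*

**Remark 1.5** (Range of the dimension). The examples in [10] show that Corollary 1.4 needs some restriction on $K$. Theorem 1.3 gives no information when $r$ lies between $\sqrt{\log N}$ and $\log N$, and we do not treat that range.

We next turn to anti-concentration. For a finite subset $A$ of a torsion-free abelian group, put
$$
\rho(A):=\sup_x\,\mathbb P\Big(\sum_{a\in A}\varepsilon_a a=x\Big),
$$
where the $\varepsilon_a$ are independent uniform signs. For $n$ non-zero real coefficients, Erdős [3] proved that the largest atom is $O(n^{-1/2})$. For distinct coefficients, Sárközy and Szemerédi [14] obtained $O(n^{-3/2})$, as conjectured by Erdős and Moser. Halász [6] extended both bounds to vectors.

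Herdade and Vu [8] studied walks whose steps are distinct *unit* vectors. They found the exponent of the return probability in dimensions four and higher. In the plane they proved the bound $n^{-\omega(1)}$, which leaves the rate open. Our second main result determines the planar exponent up to an additive constant and describes the sets that nearly attain it. The *rank* of a finite set is the rank of the group it generates. Set
$$
\Phi(n):=\log_2(\log n\cdot\log\log n).
$$

**Theorem 1.6.**

(i) *Let $n$ be large. Every set $A$ of $n$ distinct unit vectors in $\mathbb R^2$ satisfies $\rho(A)\le n^{-\Phi(n)+C}$. Some such set satisfies $\rho(A)\ge n^{-\Phi(n)-C}$, and for even $n$ an atom of this size can be placed at the origin.*

(ii) *Fix $\epsilon\in(0,1/2]$, and let $n\ge n_0(\epsilon)$ and $0\le\kappa\le\log\log n$. If a set $A$ of $n$ distinct unit vectors in $\mathbb R^2$ satisfies $\rho(A)\ge n^{-\Phi(n)-\kappa}$, then it has a subset of size at least $(1-\epsilon)n$ and rank at most $4\kappa+C$.*

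**Remark 1.7** (Subset sums). A set $A$ has at least $1/\rho(A)$ distinct subset sums. Together with the example in Section 8, this shows that the least number of subset sums of $n$ distinct planar unit vectors is $n^{\Phi(n)+O(1)}$.

**Remark 1.8** (Other conics). We prove the upper bound in (i), and all of (ii), for subsets of the complex hyperbola $uv=1$. They fail for the parabola: by Chebyshev's inequality, $A=\{(i,i^2):1\le i\le n\}$ has an atom of order at least $n^{-4}$.

### Outline of the paper

Section 2 states the two ingredients, Theorem 2.2 and Proposition 2.3, and explains their proofs. Section 3 transfers the problem to a number field. Section 4 treats the finite places of that field, and Section 5 the infinite places. These are combined in Section 6 to prove Theorem 2.2. Proposition 2.3 is proved in Section 7. Section 8 completes the proofs of the main results.

## 2. Preliminaries and Proof Outline

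Let
$$
\Gamma_0:=\{(u,v)\in\mathbb C^2:uv=1\}.
$$
The map $z\mapsto(z,\bar z)$ is an injective homomorphism from $\mathbb R^2=\mathbb C$ to $\mathbb C^2$, and it sends the unit circle into $\Gamma_0$. After a translation and a dilation, it is therefore enough to prove all upper bounds for subsets of $\Gamma_0$. We write $jX$ for the $j$-fold sumset of $X$.

**Definition 2.1.** A finite set is *dissociated* if its subset sums are all distinct.

Conditioning shows that $\rho(A)\le\rho(B)$ whenever $B\subset A$. Hence
$$
\rho(A)\le 2^{-|B|}\quad\text{for every dissociated }B\subset A. \tag{2.1}
$$

### 2.1. Proper progressions generated by points of the hyperbola

The key estimate says that a large subset of $\Gamma_0$ with small rank generates a large proper progression with short sides.

**Theorem 2.2.** *Let $B\subset\Gamma_0$ be a finite non-empty set of rank $r$, and let $m,y\ge2$ be integers. Suppose that every dissociated subset of $B$ has at most $m$ elements. Then there are $0\le s\le m$, elements $b_1,\dots,b_s\in B$ and integers $q_1,\dots,q_s\in[2,y]$ such that the sums*
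$$
c_1b_1+\dots+c_sb_s,\qquad c_i\in\{0,\dots,q_i-1\},
$$
*are all distinct, and*
$$
\log|B|\le\frac{\log 2}{\log y}\log(q_1\cdots q_s)+C\Big(\frac{r^2y}{\log^2y}+r\sqrt y\,\log m\Big). \tag{2.2}
$$

As in [1], we begin by specializing the coordinates to a number field. Unlike [1], we need no bound on heights. Suppose that a $p$-adic absolute value of the first coordinate is not constant on $B$. The points where it is small are cut out by a subgroup. Because $uv=1$, the same is true of the points where it is large. We can therefore keep either part, and a discarded point supplies one side of the progression, of length $p$. Splitting a set by valuations is a familiar device in sum-product theory [2, 11].

A small prime could be used many times, since the field may have degree $4^r$. To control this, we show that all the absolute values above $p$ are determined by at most $r$ of them, suitably chosen. The different primes are then weighted as in the classical proof of (1.1).

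### 2.2. Concentration and growth of sumsets

To prove Theorem 1.6 we need to bound a sumset in terms of $\rho(A)$, with a saving that increases with the rank.

**Proposition 2.3.** *Fix $\epsilon\in(0,1/2]$, let $n\ge n_0(\epsilon)$, and put $j_0:=\lceil\log^4n\rceil$. Suppose that $A\subset\mathbb C^2$ has $n$ elements and $\rho(A)\ge n^{-3\log\log n}$. Then there is $A'\subset A$ with $|A'|\ge(1-\epsilon)n$ whose rank $r$ satisfies*
$$
n^{r/3}\,\big|j_0(A'\cup\{0\})\big|\le 8/\rho(A).
$$

The proof combines a Fourier argument of Nguyen and Vu [9] with a discrete Brunn–Minkowski inequality of Green and Tao [5]. We prove both in the forms needed. The factor $n^{r/3}$ outweighs the loss caused by the term $r^2$ in (2.2). This is why the error in the exponent of Theorem 1.6 is bounded.

## 3. Reduction to a number field

Throughout Sections 3–6, the set $B$ and the parameters $r,m,y$ are as in Theorem 2.2. Let $\Lambda\cong\mathbb Z^r$ be the group generated by $B$. Here we replace the two coordinates on $\Lambda$ by algebraic ones.

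**Proposition 3.1.** *There are a number field $F$ of degree $D\le4^r$ and homomorphisms $f,g:\Lambda\to F$ such that $f$ is injective on $B$ and $f(b)g(b)=1$ for all $b\in B$.*

We use Bézout's inequality in the following form [7]: an algebraic subset of $\mathbb C^k$ defined by any number of polynomials of degree at most two has at most $2^k$ irreducible components.

*Proof.* Choose a basis of $\Lambda$, and identify pairs of homomorphisms $f,g:\Lambda\to\mathbb C$ with points of $\mathbb C^{2r}$. The equations $f(b)g(b)=1$, for $b\in B$, are quadratic with integer coefficients. Let $W$ be their solution set, and let $W^\circ\subset W$ be the Zariski open subset on which $f$ is injective on $B$. The two coordinate projections of $\mathbb C^2$ give a point of $W^\circ$.

Among the affine subspaces defined over $\mathbb Q$ that meet $W^\circ$, choose one, $V$, of least dimension. Suppose that $W^\circ\cap V$ is infinite. Then some coordinate takes infinitely many values on it. By Chevalley's theorem the set of these values is constructible, hence cofinite in $\mathbb C$, and so it contains a rational number. Fixing the coordinate at that value gives a smaller rational affine subspace meeting $W^\circ$, a contradiction.

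Thus $W^\circ\cap V$ is finite. It is open in $W\cap V$, so its points are irreducible components of $W\cap V$, and there are at most $4^r$ of them. Every automorphism of $\mathbb C$ permutes these points. The coordinates of any one of them therefore generate a number field of degree at most $4^r$. ∎

We fix $F,f,g$ from now on. The next lemma selects a few embeddings of $F$ that control all the others. It is Auerbach's maximal determinant argument.

Let $\mathbb K$ be either $\mathbb C$ or an algebraic closure $\overline{\mathbb Q}_p$, with its usual absolute value. For each of the $D$ embeddings $\sigma:F\to\mathbb K$, put $\ell_\sigma:=\sigma\circ f$. These maps lie in the $r$-dimensional $\mathbb K$-vector space $\operatorname{Hom}(\Lambda,\mathbb K)$, and none of them vanishes at a point of $B$. Call a set $I$ of embeddings a *base* if $(\ell_\sigma)_{\sigma\in I}$ is a basis of the span of all the $\ell_\tau$. A base has at most $r$ elements, and there are at most $D^r$ bases. For a base $I$, write
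$$
\ell_\tau=\sum_{\sigma\in I}c^I_{\tau\sigma}\ell_\sigma .
$$

**Lemma 3.2.** *For every $a\in B$ there is a base $I=I(a)$ such that*
$$
|c^I_{\tau\sigma}|\,|\ell_\sigma(a)|\le|\ell_\tau(a)|\quad\text{for all }\tau\text{ and all }\sigma\in I. \tag{3.1}
$$

*Proof.* Choose $I$ so that the determinant of $(\ell_\sigma/\ell_\sigma(a))_{\sigma\in I}$, computed in a fixed basis of the span, has the largest absolute value. By Cramer's rule, each $\ell_\tau/\ell_\tau(a)$ is a combination of these vectors with coefficients of absolute value at most one. This is (3.1). ∎

## 4. Splitting the set: Finite places

In this section we show that making all the absolute values above one prime constant loses few points, compared with the progression it produces. We record the progression as follows.

**Definition 4.1.** Let $U\subset B'\subset B$. A *chain from $B'$ to $U$* of length $s\ge0$ is a sequence $(b_i,H_i,p_i)_{i=1}^s$, where $H_i$ is a subgroup of $\Lambda$ and $p_i$ is a prime, such that for every $i$:

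1. $b_i\in B'\setminus H_i$;
2. $U\cup\{b_{i+1},\dots,b_s\}\subset H_i$;
3. every non-zero element of $\Lambda/H_i$ has order at least $p_i$, possibly infinite.

The *weight* of the chain is $\prod_{i=1}^s\min(p_i,y)$.

A chain from $B'$ to $U$ followed by a chain from $U$ to $U'$ is a chain from $B'$ to $U'$, and the weights multiply. Put $\theta:=\log2/\log y$. Two elements $a,b\in B$ are *$p$-equivalent* if $|\ell_\sigma(a)|=|\ell_\sigma(b)|$ for every embedding $\sigma:F\to\overline{\mathbb Q}_p$. The main result of this section is the following.

**Proposition 4.2.** *Let $p$ be a prime and let $B'\subset B$ be non-empty. There are a $p$-equivalence class $U$ of $B'$ and a chain from $B'$ to $U$, of weight $w$, such that*
$$
|B'|\le z_p\,w^{\theta}\,|U|,
$$
*where*
$$
z_p:=\begin{cases}
(4^r(m+1))^r, & p<\sqrt y,\\
2^{7r^2(1-\log p/\log y)}, & \sqrt y\le p<y,\\
1, & p\ge y.
\end{cases}
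$$

The proof uses three lemmas. The first shows that a chain yields a proper progression.

**Lemma 4.3.** *For any chain, the sums $\sum_ic_ib_i$ with integers $0\le c_i<p_i$ are distinct. In particular, its length is at most $m$.*

*Proof.* Suppose that two different coefficient sequences $(c_i)$ and $(c_i')$ give the same sum, and let $i$ be the first index where they differ. Property 2 gives $(c_i-c_i')b_i\in H_i$. Since $0<|c_i-c_i'|<p_i$, this contradicts properties 1 and 3. Taking $c_i\in\{0,1\}$ shows that the $b_i$ are distinct and form a dissociated set. ∎

The second lemma is where the equation of the hyperbola is used.

**Lemma 4.4.** *Let $\sigma:F\to\overline{\mathbb Q}_p$ be an embedding, and suppose that $|\ell_\sigma|$ takes exactly $e+1$ values on $B'\subset B$. For each of its level sets $U$ in $B'$, there is a chain from $B'$ to $U$ of length $e$ with all $p_i$ equal to $p$.*

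*Proof.* Let the values be $\lambda_0<\dots<\lambda_e$, and let $U$ correspond to $\lambda_j$. Choose $a_i\in B'$ with $|\ell_\sigma(a_i)|=\lambda_i$. Define
$$
H_i^+:=\{x\in\Lambda:|\sigma f(x)|<\lambda_i\},\qquad H_i^-:=\{x\in\Lambda:|\sigma g(x)|<1/\lambda_i\}.
$$
These are subgroups by the ultrametric inequality. An integer $c$ with $0<c<p$ has $|c|=1$, so they satisfy property 3.

Since $fg=1$ on $B$, a point of $B'$ at level $\lambda_k$ belongs to $H_i^+$ exactly when $k<i$, and to $H_i^-$ exactly when $k>i$. The required chain consists of the triples $(a_i,H_i^+,p)$ for $i=e,e-1,\dots,j+1$, followed by the triples $(a_i,H_i^-,p)$ for $i=0,1,\dots,j-1$. ∎

The third lemma counts the equivalence classes.

**Lemma 4.5.** *Suppose that, for each $\sigma:F\to\overline{\mathbb Q}_p$, the function $|\ell_\sigma|$ takes at most $e+1$ values on $B'$. Then $B'$ has at most $(4^r(e+1))^r$ classes of $p$-equivalence.*

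*Proof.* Label $a\in B'$ by the base $I(a)$ from Lemma 3.2 and by the numbers $|\ell_\sigma(a)|$, $\sigma\in I(a)$. There are at most $D^r(e+1)^r$ labels. If $a$ and $b$ have the same label, with base $I$, then for every $\tau$,
$$
|\ell_\tau(b)|\le\max_{\sigma\in I}|c^I_{\tau\sigma}||\ell_\sigma(b)|=\max_{\sigma\in I}|c^I_{\tau\sigma}||\ell_\sigma(a)|\le|\ell_\tau(a)|.
$$
The reverse inequality follows by exchanging $a$ and $b$. ∎

*Proof of Proposition 4.2.* List the embeddings as $\sigma_1,\dots,\sigma_D$, so that $|\ell_{\sigma_1}|$ takes the largest number of values on $B'$. Call this number $e+1$. Lemmas 4.3 and 4.4 give $e\le m$.

Partition $B'$ into the level sets of $|\ell_{\sigma_1}|$. Partition each part into the level sets of $|\ell_{\sigma_2}|$, and continue in this way. The final parts are the $p$-equivalence classes. Concatenating the chains of Lemma 4.4 gives, for each class $U$, a chain from $B'$ to $U$. Its length $E(U)$ is at least $e$.

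A split into $k+1$ parts adds $k$ to the length in each part, and $(k+1)2^{-k}\le1$. By induction over the splits,
$$
\sum_U2^{-E(U)}\le1. \tag{4.1}
$$
By Lemma 4.5, the number of classes is at most $T:=(4^r(e+1))^r$.

Let $\alpha:=\log\min(p,y)/\log y$. The weight $w(U)$ of the chain leading to $U$ satisfies $w(U)^\theta=2^{\alpha E(U)}$. Set
$$
Z:=\sum_U2^{-\alpha E(U)}.
$$
Since the sizes of the classes sum to $|B'|$, some class satisfies $|U|\ge|B'|\,2^{-\alpha E(U)}/Z$. It remains to prove that $Z\le z_p$.

If $p\ge y$, then $\alpha=1$, and this is (4.1). If $p<\sqrt y$, then $Z\le T\le z_p$.

Now suppose that $\sqrt y\le p<y$, so that $1/2\le\alpha<1$. If $T\le2^{e/2}$, then $Z\le T2^{-\alpha e}\le1\le z_p$. Otherwise,
$$
e/2<2r^2+r\log_2(e+1)\le2r^2+2r\sqrt e,
$$
which gives $e<25r^2$. In that case $T\le(26r^24^r)^r\le2^{7r^2}$. Hölder's inequality and (4.1) now yield
$$
Z\le T^{1-\alpha}\Big(\sum_U2^{-E(U)}\Big)^\alpha\le2^{7r^2(1-\alpha)}=z_p.
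$$
∎

## 5. Splitting the set: Infinite places

We now show that few points remain once all the finite absolute values are constant.

**Proposition 5.1.** *Suppose that the elements of $U\subset B$ are pairwise $p$-equivalent for every prime $p$. Then*
$$
|U|\le(288\,m\,r^2\,4^r)^r.
$$

*Proof.* Fix an embedding $\sigma:F\to\mathbb C$. We first claim that $\ell_\sigma(B)$ meets at most $2m$ of the annuli
$$
R_j:=\{z\in\mathbb C:2^j\le|z|<2^{j+1}\},\qquad j\in\mathbb Z.
$$
If not, it meets $m+1$ annuli whose indices have the same parity. Choose one point of $B$ for each of them. In increasing order of modulus, each image is more than twice as large as the preceding one, so the images are dissociated. Since $\ell_\sigma$ is a homomorphism, the chosen points are dissociated too. This contradicts the choice of $m$.

Partition each $R_j$ into at most $(12r)^2$ cells, using a square grid of mesh $2^j/(3r)$. Two points $z,z'$ in the same cell satisfy $|z-z'|\le|z|/(2r)$. Label $a\in U$ by the base $I(a)$ of Lemma 3.2 for $\mathbb K=\mathbb C$, and by the cells containing $\ell_\sigma(a)$ for $\sigma\in I(a)$. There are at most $D^r(288mr^2)^r$ labels.

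Suppose that $a,b\in U$ have the same label, with base $I$. By (3.1), every embedding $\tau:F\to\mathbb C$ satisfies
$$
|\ell_\tau(b)-\ell_\tau(a)|\le\sum_{\sigma\in I}|c^I_{\tau\sigma}|\frac{|\ell_\sigma(a)|}{2r}\le\frac{|\ell_\tau(a)|}{2}.
$$
Put $u:=f(b)/f(a)$. All the $p$-adic absolute values of $u$ equal one, so $u$ is an algebraic integer. The last display shows that every conjugate of $u-1$ has modulus at most $1/2$. The norm of $u-1$ is therefore zero, and $u=1$. Since $f$ is injective on $B$, we get $a=b$. Thus distinct elements have distinct labels. ∎

## 6. Proof of Theorem 2.2

For all but finitely many primes $p$, every $f(b)$ with $b\in B$ is a unit at all places above $p$. For these primes, all elements of $B$ are $p$-equivalent.

Apply Proposition 4.2 to each of the remaining primes in turn, starting with $B$ and using the class obtained at one step as the input to the next. We obtain a non-empty set $U\subset B$ satisfying the hypothesis of Proposition 5.1, and a chain $(b_i,H_i,p_i)_{i=1}^s$ from $B$ to $U$. With $q_i:=\min(p_i,y)$, we have
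$$
\log|B|\le\theta\log(q_1\cdots q_s)+\sum_{p<y}\log z_p+\log|U|. \tag{6.1}
$$
Lemma 4.3 shows that $s\le m$ and that the sums in the statement are distinct.

Let $\pi(t)$ denote the number of primes up to $t$. By Chebyshev's estimate,
$$
\sum_{p<y}\Big(1-\frac{\log p}{\log y}\Big)=\frac1{\log y}\int_2^y\frac{\pi(t)}t\,dt=O\Big(\frac y{\log^2y}\Big).
$$
Hence the primes in $[\sqrt y,y)$ contribute $O(r^2y/\log^2y)$ to (6.1). The primes below $\sqrt y$ contribute $O(r\sqrt y\,(r+\log m))$, and Proposition 5.1 gives $\log|U|=O(r(r+\log m))$. Since $\sqrt y=O(y/\log^2y)$, these estimates give (2.2). ∎

## 7. Concentration and growth of sumsets

This section proves Proposition 2.3. The first lemma adapts the level set argument of Nguyen and Vu [9], whose use of level sets goes back to Halász [6].

**Lemma 7.1.** *Let $A\subset\mathbb C^2$ have $n$ elements, and suppose that $\rho(A)\ge e^{-L}$ with $L\ge1$. Let $\epsilon\in(0,1)$, and let $k$ be a positive integer with $k^2\le\epsilon n/(40L)$. Then there is $A'\subset A$ with $|A'|\ge(1-\epsilon)n$ and*
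$$
|k(A'\cup\{0\})|\le8/\rho(A).
$$

*Proof.* Let $G$ be the group generated by $A$, and let $\mu$ be the Haar probability measure on the torus $\operatorname{Hom}(G,\mathbb R/\mathbb Z)$. Write $\|t\|$ for the distance from $t$ to $\mathbb Z$. Replacing the signs by uniform variables in $\{0,1\}$ does not change $\rho(A)$. Fourier inversion therefore gives
$$
\rho(A)\le\int\prod_{a\in A}|\cos\pi\chi(a)|\,d\mu(\chi)\le\int\exp\Big(-2\sum_{a\in A}\|\chi(a)\|^2\Big)d\mu(\chi).
$$
Let $S:=\{\chi:\sum_{a\in A}\|\chi(a)\|^2\le L\}$. Then $\rho(A)\le\mu(S)+e^{-2L}$, so $\mu(S)\ge\rho(A)/2$.

Write $\mathbb E_S$ for the average over $\chi\in S$, and set
$$
A':=\{a\in A:\mathbb E_S\|\chi(a)\|^2\le L/(\epsilon n)\}.
$$
Markov's inequality gives $|A'|\ge(1-\epsilon)n$. If $x\in k(A'\cup\{0\})$, the triangle inequality in $L^2$ gives $\mathbb E_S\|\chi(x)\|^2\le1/40$. Since $\cos2\pi t\ge1-2\pi^2\|t\|^2$, it follows that $\mathbb E_S\cos2\pi\chi(x)\ge1/2$.

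Thus the Fourier coefficient of $\mathbf 1_S$ at each such $x$ has modulus at least $\mu(S)/2$. By Bessel's inequality, there are at most $4/\mu(S)\le8/\rho(A)$ such points. ∎

The second lemma is a form of the discrete Brunn–Minkowski inequality of [5].

**Lemma 7.2.** *Let $A_0\subset\mathbb C^2$ be a finite set of rank $r\ge1$ containing $0$. Then, for every $j\ge1$,*
$$
|(2j+r)A_0|\ge2^r|jA_0|.
$$

*Proof.* Choose $r$ rationally independent elements of $A_0$, and identify the group they generate with $\mathbb Z^r$. The cube $J:=\{0,1\}^r$ is contained in $rA_0$. For finite non-empty $X,X'\subset\mathbb Z^r$,
$$
(X+[0,1]^r)+(X'+[0,1]^r)=(X+X'+J)+[0,1]^r.
$$
The Brunn–Minkowski inequality gives
$$
|X+X'+J|^{1/r}\ge|X|^{1/r}+|X'|^{1/r}.
$$
By translation, this also holds when each of $X$ and $X'$ lies in a single coset of $\mathbb Z^r$.

Split $jA_0$ into its non-empty intersections $X_1,\dots,X_t$ with these cosets, with $X_1$ the largest. The sets $X_1+X_i+J$ lie in distinct cosets and are contained in $(2j+r)A_0$. The $i$-th of them has at least $2^r|X_i|$ elements. Summing over $i$ proves the lemma. ∎

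*Proof of Proposition 2.3.* Apply Lemma 7.1 with $L:=3\log n\log\log n$ and $k:=\lfloor\sqrt{\epsilon n/(40L)}\rfloor$. Put $A_0:=A'\cup\{0\}$. Rationally independent elements are dissociated, so (2.1) gives $r\le L/\log2\le j_0$.

The integers $j_i:=2^i(j_0+r)-r$ satisfy $j_{i+1}=2j_i+r$ and $j_i\le2^{i+1}j_0$. Choose the largest $i$ with $2^{i+1}j_0\le k$. For $n\ge n_0(\epsilon)$, we have $2^i>k/(4j_0)\ge n^{1/3}$. Repeated use of Lemma 7.2 yields
$$
8/\rho(A)\ge|kA_0|\ge|j_iA_0|\ge2^{ri}|j_0A_0|\ge n^{r/3}|j_0A_0|.
$$
∎

## 8. Proofs of Theorems 1.3 and 1.6

All our examples come from Erdős's construction [4]. Let $\ell_1<\ell_2<\cdots$ be the primes congruent to $1$ modulo $4$, and put $Q_s:=\ell_1\cdots\ell_s$. There are exactly $4\cdot2^s$ Gaussian integers of norm $Q_s$. The prime number theorem in arithmetic progressions gives $\ell_s=O(s\log s)$, so
$$
\log Q_s\le s(\log s+\log\log s+C). \tag{8.1}
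$$

For large $x$, let $s(x)$ be the largest $s$ with $Q_s\le x$. Since $Q_s\ge s!$, we have $s(x)\log s(x)=O(\log x)$, and hence $\ell_{s(x)+1}=O(\log x)$. Combining this with $x<\ell_{s(x)+1}^{\,s(x)+1}$ gives
$$
s(x)\ge\frac{\log x}{\log\log x+C}. \tag{8.2}
$$

*Proof of Theorem 1.3.* We start with (i). An invertible affine change of coordinates, together with the embedding of Section 2, reduces it to $P\subset\mathbb C^2$ and $\Gamma=\Gamma_0$. We may assume that $N$ is large, since otherwise the claim follows by enlarging $C$. Write $P=a_0+\varphi(\Omega\cap\mathbb Z^r)$.

We first bound the sumsets of $P$. Let $j\ge1$, and choose a maximal subset of $j\Omega\cap\mathbb Z^r$ in which no difference of distinct points lies in $\Omega$. The translates of $\Omega/2$ by its points are disjoint and lie in $(j+\frac12)\Omega$. It therefore has at most $(2j+1)^r$ points. By maximality, the corresponding translates of $\Omega\cap\mathbb Z^r$ cover $j\Omega\cap\mathbb Z^r$. It follows that the number of points expressible as a sum of at most $j$ elements of $P$ is at most
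$$
(j+1)(2j+1)^rN\le(3j)^{r+1}N. \tag{8.3}
$$

Let $B:=P\cap\Gamma_0$, which we may assume is non-empty. Its rank is at most $r+1\le2r$. Set
$$
m:=\lceil2\log N\rceil,\qquad y:=\lceil Y\rceil.
$$
Since $r\le\sqrt{\log N}$, we have $2^m>(3m)^{r+1}N$ for large $N$. By (8.3), the set $B$ has no dissociated subset of size $m$.

Apply Theorem 2.2. Each of the distinct sums it produces has at most $ym$ summands, so (8.3) gives
$$
\log(q_1\cdots q_s)\le\log N+O(\sqrt{\log N}\,\log\log N).
$$
Also, $r^2y\le2\log N$. Substituting in (2.2), we get
$$
\log|B|\le(\log2)\frac{\log N}{\log Y}+O\Big(\frac{\log N}{(\log Y)^2}+\sqrt{\log N}\,\log\log N\Big).
$$
The last term is absorbed by the preceding one, because $\log Y\le\log\log N$. This proves (i).

For (ii), take $s=s(N/9)$. The integer points of $[-\sqrt{Q_s},\sqrt{Q_s}]^2$ form a grid with at most $9Q_s\le N$ points, and $4\cdot2^s$ of them lie on one circle. Now use (8.2). ∎

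*Proof of Corollary 1.4.* We use Sanders's quantitative form of Freiman's theorem [13]. In a torsion-free group it implies the following. If $|X+X|\le K|X|$, then $X$ is covered by at most $e^t$ translates of a convex progression of dimension at most $t$ and size at most $e^t|X|$, where $t=O(\log^4(2K))$.

Here $t\le(\log n)^{o(1)}$. Apply Theorem 1.3(i) to each translate, with $N=e^tn$. Every circle then contains at most $\exp((\log2+o(1))\log n/\log\log n)$ points of $X$. Summing over the unit circles centred at the points of $X$ proves the upper bound.

For the lower bound, take a square grid with $n$ points. Its sumset has at most $4n$ points. Let $s=s(n/16)$. For large $n$, at least $n/5$ grid points have $4\cdot2^s$ neighbours at distance $\sqrt{Q_s}\le\sqrt n/4$. Rescale this distance to one and apply (8.2). ∎

*Proof of Theorem 1.6.* Let $A\subset\Gamma_0$ have $n$ elements, and suppose that
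$$
\rho(A)\ge n^{-3\log\log n}. \tag{8.4}
$$
Let $A'$ and its rank $r$ be given by Proposition 2.3. That proposition shows that $1\le r\le10\log\log n$. Set
$$
m:=\lceil\log^2n\rceil,\qquad y:=\Big\lceil\frac{\log n\,\log\log n}{r^2}\Big\rceil.
$$
By (2.1) and (8.4), every dissociated subset of $A'$ has at most $m$ elements. For large $n$ we also have
$$
ym\le j_0,\qquad \tfrac12\log\log n\le\log y\le2\log\log n,\qquad r^2y\le2\log n\,\log\log n.
$$

Apply Theorem 2.2 to $A'$. The distinct sums it produces belong to $j_0(A'\cup\{0\})$. Multiplying (2.2) by $\log_2y$ and using $|A'|\ge n/2$, we obtain
$$
\begin{aligned}
\log|j_0(A'\cup\{0\})|
&\ge\log_2y\cdot\log(n/2)-C\Big(\frac{r^2y}{\log y}+r\sqrt y\,\log m\,\log y\Big)\\
&\ge\big(\Phi(n)-2\log_2r-C\big)\log n.
\end{aligned}
$$
Proposition 2.3 now gives
$$
\frac{\log(1/\rho(A))}{\log n}\ge\Phi(n)+\frac r3-2\log_2r-C\ge\Phi(n)+\frac r4-C', \tag{8.5}
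$$
where $C'$ is absolute.

For large $n$ we have $\Phi(n)+\log\log n\le3\log\log n$. The upper bound in (i) is therefore immediate if (8.4) fails, and it follows from (8.5) with $\epsilon=1/2$ if (8.4) holds. Under the hypothesis of (ii), condition (8.4) holds, and (8.5) gives $r\le4\kappa+4C'$. This proves (ii).

It remains to construct the example. Take $s=\lceil\log_2n\rceil$, choose $n$ Gaussian integers of norm $Q_s$, and divide them by $\sqrt{Q_s}$ to obtain $A$. Before this rescaling, all signed sums and all subset sums are lattice points in a disc of radius $n\sqrt{Q_s}$. By (8.1), the number of such lattice points is at most
$$
9n^2Q_s\le n^{\Phi(n)+C}.
$$
Hence $\rho(A)\ge n^{-\Phi(n)-C}$.

For even $n$, choose $A$ to be a disjoint union $A_1\cup(-A_1)$. The signed sum over $A$ is then the difference of two independent copies of the signed sum $S_1$ over $A_1$. By the Cauchy–Schwarz inequality, it vanishes with probability
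$$
\sum_x\mathbb P(S_1=x)^2\ge(9n^2Q_s)^{-1}\ge n^{-\Phi(n)-C}.
$$
∎
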